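\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L_n}
\newcommand{\cZ}{\mathcal Z_n}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{The Largest Pearson Correlation Coefficient under Autoregressive Dependence: All Dimensions and All Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ observations from a $p$-dimensional normal population with covariance matrix $(r^{|i-j|})$. We determine the asymptotic distribution of the largest off-diagonal sample correlation when $n,p\to\infty$, with no restriction on the growth of $p$ and none on $r=r_n\in[0,1)$. The phase transition found by Jiang and Pham for $\log p=o(n^{1/5})$ persists in every dimension. Two further transitions occur as $r\to1$. At the first, located at $1-r=p^{-1/2+o(1)}$ when $\log p=o(n)$, the limit remains Gumbel but its centering and scale change. At the second, $p(1-r)\to\gamma<\infty$, the limit is the maximum of an Ornstein--Uhlenbeck process on $[0,\gamma]$, which is normal for $\gamma=0$. We also prove the conjecture of Jiang and Pham that their autoregressive and Toeplitz theorems hold for $\log p=o(n^{1/3})$, and show that this rate is sharp.
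\end{abstract}

\noindent\emph{MSC:} Primary 62E20; secondary 60G70, 62H15.\\
\emph{Keywords:} sample correlation matrix, extreme values, phase transition, principal eigenvalue.

\section{Introduction}

Let $\mathbf x_1,\dots,\mathbf x_n$ be independent $N_p(\mathbf 0,\Sigma)$ vectors, where $\Sigma$ has unit diagonal, and let $X_1,\dots,X_p\in\mathbb R^n$ be the columns of the data matrix. Set
\[
\hat\rho_{ij}=\frac{\langle X_i,X_j\rangle}{|X_i|\,|X_j|},\qquad \cL=\max_{1\le i<j\le p}\hat\rho_{ij}.
\]
The usual Pearson correlations of $n+1$ normal observations with unknown mean have the same joint law as $(\hat\rho_{ij})$, so it is enough to study $\cL$.

For populations with independent coordinates, Jiang \cite{J04} obtained a Gumbel limit for the largest correlation. His moment and growth conditions were relaxed in \cite{Z07,LLS,CJ11,SZ}. For spherical distributions, Cai and Jiang \cite{CJ12} and Cai, Fan and Jiang \cite{CFJ} covered the three regimes in which $(\log p)/n$ tends to zero, a positive constant, or infinity. Less is known under dependence. Banded matrices appear in \cite{CJ11,BCZ}. Equicorrelated populations were treated by Fan and Jiang \cite{FJ} and recently by Heiny, Jiang, Pham and Qi \cite{HJPQ}.

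The closest work is that of Jiang and Pham \cite{JP}, who considered two structures.
\begin{itemize}
\item The $AR(1)$ structure, in which $r=r_n$ may depend on $n$:
\begin{equation}\label{ar}
\Sigma=(r^{|i-j|})_{p\times p},\qquad 0\le r<1.
\end{equation}
\item The Toeplitz structure, given by a fixed sequence and positive definite for every $p$:
\begin{equation}\label{toe}
\Sigma=(r_{|i-j|})_{p\times p},\qquad 1=r_0>r_1=\dots=r_d>r_{d+1}\ge r_{d+2}\ge\dots\ge0.
\end{equation}
\end{itemize}
Under \eqref{ar}, with $\log p=o(n^{1/5})$ and $\limsup r_n<1$, they found a transition between two Gumbel laws at $r\sqrt{n/\log p}=2-\sqrt2$. They allowed $r\to1$ if $\log p=o(n^{1/7})$ and $1-r\ge C/\log p$. They conjectured that $\log p=o(n^{1/3})$ suffices for all their theorems. They also asked what happens when $r\to1$ faster, and suggested that a normal limit might appear.

We solve the problem for \eqref{ar} with no condition on $p$ or $r$. Every sequence $(p_n,r_n)$ with $p_n\to\infty$ has a subsequence covered by Theorem \ref{t1}, \ref{t2} or \ref{t3}, and each of these gives an explicit normalization and limit. Corollary \ref{c1} and Theorem \ref{t5} prove the conjecture.

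The proofs in \cite{JP} linearize $\hat\rho_{ij}$ and apply a high-dimensional central limit theorem, which restricts $p$. For \eqref{ar} we instead use Fisher's transformation, the exact law of a single correlation, and the Markov property of the columns. When $r$ is very close to $1$, exceedances gather where $|X_i|$ is large. The distribution of the maximum is then governed by the principal eigenvalue of a diffusion with killing, which we evaluate.

Section 2 states the results, Section 3 gives two applications, and Section 4 contains remarks. The proofs are in Section 5.

\section{Main results and discussion}

\subsection{Notation}

Limits are taken as $n\to\infty$, and always $p=p_n\to\infty$. The letters $c,C$ denote positive constants free of $n$. We write $\Rightarrow$ for weak convergence, $\Phi$ and $\phi$ for the standard normal cdf and density, and $G$ for a variable with cdf $\exp(-e^{-u})$. Put
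\[
Z_{ij}=\artanh\hat\rho_{ij},\qquad \cZ=\artanh\cL,\qquad \zeta=\artanh r,\qquad \delta=1-r,\qquad T=p\delta .
\]
Let $\pi_\rho(z)$ be the probability that $Z_{ij}>z$ for two columns with population correlation $\rho$. For $w>0$ define the decreasing function
\[
h_\rho(w)=\frac{\sqrt{1+\rho\tanh w}}{\sqrt{2\pi n}\,\tanh w\,\cosh^{n-1}w}.
\]
Define $a,b>0$ by
\begin{equation}\label{ab}
\tfrac12p^2h_0(a)=1,\qquad p\,h_r(b)=1,
\end{equation}
and write $\tau_a=\tanh a$, $\tau_b=\tanh b$. Finally, let $\ell(t)=(t-1-\log t)/2$, and define $x\ge1\ge y>0$ by
\begin{equation}\label{xy}
n\ell(x)=\log^+T,\qquad (n-1)\ell(y)=\log p-\log^+T .
\end{equation}
The two parameters that determine the phase are
\[
\lambda_n=n\tau_a(\zeta+b-a)\quad\text{and}\quad\Delta_n=A-B,\qquad\text{where}\quad A=\frac{\sqrt n\,(x-1)}2,\quad B=\frac{\sqrt n\,(1-y)}2 .
\]

\subsection{The $AR(1)$ covariance structure}

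Throughout this subsection $\Sigma$ is given by \eqref{ar}.

\begin{thm}\label{t1}
Assume $\Delta_n\to\infty$. Then
\begin{equation}\label{unif}
\sup_{z\in\mathbb R}\Big|\PP(\cZ\le z)-\exp\big\{-\tfrac12p^2\pi_0(z)-p\,\pi_r(z)\big\}\Big|\to0,
\end{equation}
and the following hold.

(i) If $\lambda_n\to-\infty$, then $n\tau_a(\cZ-a)\Rightarrow G$.

(ii) If $\lambda_n\to\lambda\in\mathbb R$ and $(\log p)/n\to\beta\in[0,\infty]$, then $n\tau_a(\cZ-a)$ converges weakly to the law with cdf
\[
\exp\big\{-e^{-u}-e^{-\vartheta(u-\lambda)}\big\},\qquad \vartheta=(1+e^{-2\beta})^{-1/2}.
\]

(iii) If $\lambda_n\to\infty$, then $n\tau_b(\cZ-\zeta-b)\Rightarrow G$.
\end{thm}

Since $\ell(x)\le(x-1)^2/4$ and $\ell(y)\ge(1-y)^2/4$, we have
\begin{equation}\label{AB}
A^2\ge\log^+T,\qquad B^2\le\frac n{n-1}(\log p-\log^+T).
\end{equation}
Hence $\Delta_n\to\infty$ whenever $1-r\ge p^{-1/2+\ve}$ for some $\ve>0$, however fast $p$ grows. For $\beta\in(0,\infty)$, the transition in Theorem \ref{t1} takes place at the constant
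\[
r=\tanh\big(\arcosh e^{2\beta}-\arcosh e^{\beta}\big).
\]
As $\beta\to0$ this is asymptotic to $(2-\sqrt2)\sqrt\beta$, the threshold of \cite{JP}.

The role of $\Delta_n$ can be understood as follows. For $r$ near $1$, $Z_{i,i+1}-\zeta$ is close to $\frac12\log(|X_i|^2/\chi_i^2)$, where the $\chi_i^2$ are independent chi-square variables. The norm $|X_i|$ changes appreciably only over $1/\delta$ steps, so it has about $T$ independent stretches. The largest available value of $|X_i|^2/n$ is therefore near $x$, and the smallest value of $\chi_i^2/n$ within one stretch is near $y$. The most likely way to produce a large ratio uses equal deviations in numerator and denominator. When $A<B$, the numerator cannot supply its share.

\begin{thm}\label{t2}
Assume $T\to\infty$ and $\limsup\Delta_n<\infty$. Put $\alpha=A/B$ and
\[
w_n=\frac12\log\frac{nx}{(n-1)y},\qquad
K_n=\frac{\Gamma(2-\alpha)}{\Gamma(\alpha)}\cdot\frac{2B^2}{\sqrt\pi\,x}\Big(\frac{x}{8\sqrt\pi B^3}\Big)^{\alpha}\frac{\Phi(\Delta_n)}{\phi(\Delta_n)} .
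\]
Then
\[
n(x-1)(\cZ-\zeta-w_n)-\log K_n\Rightarrow G .
\]
\end{thm}

For example, if $\log p=o(n)$ and $T=p^{t}$ with $0<t<1/2$, then $\sqrt n(\cZ-\zeta)$ is asymptotic to $(\sqrt t+\sqrt{1-t})\sqrt{\log p}$. This is smaller than the value $\sqrt{2\log p}$ in Theorem \ref{t1}(iii). The mechanism resembles freezing in the random energy model \cite{D81,BKL,BBM}.

\begin{thm}\label{t3}
Assume $T\to\gamma\in[0,\infty)$. Let $\Xi$ be the continuous stationary centered Gaussian process with covariance $e^{-2|t|}$. Then
\[
\sqrt{2n}\,\big(\cZ-\zeta+\tfrac12\log y\big)\Rightarrow\max_{0\le t\le\gamma}\Xi(t).
\]
In particular, the limit is $N(0,1)$ when $p(1-r)\to0$.
\end{thm}

The next result shows that the hypothesis of Theorem \ref{t1} cannot be weakened.

\begin{thm}\label{t4}
If $\Delta_n\to\Delta\in\mathbb R$, then $n\tau_b(\cZ-\zeta-b)\Rightarrow G+\log\Phi(\Delta)$. If $\Delta_n\to-\infty$, then $n\tau_b(\cZ-\zeta-b)\to-\infty$ in probability.
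\end{thm}

To compare with \cite{JP}, we return to the scale of $\cL$. Let
\[
u_N=\sqrt{2\log N}-\frac{\log\log N+\log4\pi}{2\sqrt{2\log N}},\qquad
\tilde\lambda_n=2\sqrt{\log p}\,\big(r\sqrt n+u_p-u_{p^2/2}\big).
\]

\begin{cor}\label{c1}
Assume $\log p=o(n^{1/2})$.

(i) If $\tilde\lambda_n\to\lambda\in[-\infty,\infty)$, then $2\sqrt{\log p}\,(\sqrt n\cL-u_{p^2/2})$ converges weakly to the law with cdf $\exp\{-e^{-u}-e^{-(u-\lambda)/\sqrt2}\}$.

(ii) If $\tilde\lambda_n\to\infty$, then
\begin{equation}\label{old}
\sqrt{2\log p}\,\Big(\frac{\sqrt n(\cL-r)}{1-r^2}-u_p\Big)\Rightarrow G
\end{equation}
holds if and only if
\[
\frac{r^2(\log p)^3}{n}\to0\qquad\text{and}\qquad\frac{\log\{p(1-r)^2\}}{\sqrt{\log p}}\to\infty .
\]
\end{cor}

Up to constant shifts, these are the normalizations in Theorems 1--3 of \cite{JP}; we follow the numbering of the arXiv version. Those theorems therefore hold for $\log p=o(n^{1/3})$, and this rate is sharp when $r$ is bounded away from zero.

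\subsection{The Toeplitz covariance structure}

Let $\Sigma$ be given by \eqref{toe}, and let $I=\{(i,j):1\le i<j\le p,\ j-i\le d\}$. For $(i,j)\in I$ and $v\in\mathbb R^p$ put
\[
Q_{ij}(v)=\frac{v_iv_j-r_1(v_i^2+v_j^2)/2}{1-r_1^2}.
\]
Let $\mathcal G$ be a centered Gaussian vector with the covariance of $(Q_{ij}(\mathbf x_1))_{(i,j)\in I}$, and let $\mathcal M_p$ be its largest coordinate. Write $\mathcal S_n=\sqrt n(\cL-r_1)/(1-r_1^2)$.

\begin{thm}\label{t5}
Assume $\log p=o(n^{1/3})$. Let $0<\alpha_p=O(\sqrt{\log p})$ and $\beta_p\in\mathbb R$. Then $\alpha_p\mathcal S_n-\beta_p$ converges weakly if and only if $\alpha_p\mathcal M_p-\beta_p$ does, and the limits agree.
\end{thm}

Both parts of Theorem 4 of \cite{JP} assert the weak convergence of such a sequence $\alpha_p\mathcal S_n-\beta_p$ when $\log p=o(n^{1/5})$. The law of $\mathcal M_p$ does not involve $n$. So we may apply their theorem with sample size $n^2$ and use Theorem \ref{t5} twice, which shows that both parts hold for $\log p=o(n^{1/3})$. For instance, if $r_p\sqrt{\log p}\to\gamma<\infty$ and $\gamma_0=2\gamma^2/(1+r_1)^2$, then
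\[
\sqrt{2\log(pd)}\,(\mathcal S_n-u_{pd})\Rightarrow G-\gamma_0+\sqrt{2\gamma_0}\,N,
\]
where $N$ is standard normal and independent of $G$. The example $r_k=r^k$ and Corollary \ref{c1}(ii) show that the rate is again sharp.

\section{Applications}

\emph{Application 1: testing independence.} Fix $\ve\in(0,1)$ and define $q$ by $\exp(-e^{-q})=1-\ve$. Reject $H_0:\Sigma=I_p$ when $n\tau_a(\cZ-a)>q$. Under \eqref{ar} with $\Delta_n\to\infty$, the rejection probability in the three cases of Theorem \ref{t1} tends to
\[
\ve,\qquad 1-(1-\ve)\exp\{-e^{-\vartheta(q-\lambda)}\},\qquad 1,
\]
respectively. Thus $\zeta=a-b$ is the detection boundary of this test, for every growth rate of $p$.

\emph{Application 2: dependent points on a sphere.} The points $X_i/|X_i|$ are dependent, and each is uniform on $\mathbb S^{n-1}$. Their smallest pairwise angle $\Theta_n$ satisfies $\tan(\Theta_n/2)=e^{-\cZ}$. Theorems \ref{t1}--\ref{t3} therefore extend the high-dimensional minimum-angle laws of \cite{CFJ} to autoregressive points.

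\section{Concluding remarks}

1. For \eqref{ar} the classification is complete when $n$ and $p$ both diverge. We do not treat fixed $n$, negative $r$, or non-Gaussian populations.

2. For \eqref{toe} we obtain the optimal growth rate for the normalizations of \cite{JP}, but not a classification in all dimensions. Their open case $d\ge2$ with $r_p\sqrt{\log p}\to\infty$ is not resolved here.

3. Nearly optimal Gaussian approximations for general sums with possibly degenerate covariance are developed in \cite{FKLZ,CCKK,LM}. Theorem \ref{t5} uses a short direct argument for quadratic forms, which loses no logarithmic factor.

\section{Proof of main results}

Theorem \ref{t1} is proved by a martingale argument for adjacent columns and a Poisson approximation for distant ones. For Theorems \ref{t2} and \ref{t3} we first decouple the norms of the columns from their angular increments. We pass to subsequences freely.

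Under \eqref{ar}, $X_{i+1}=rX_i+s\xi_{i+1}$, where $s=\sqrt{1-r^2}$ and the $\xi_i$ are independent $N_n(\mathbf 0,I_n)$ vectors. Put
\[
R_i=|X_i|,\quad Y_i=R_i^2,\quad U_i=X_i/R_i,\quad g_i=\langle\xi_{i+1},U_i\rangle,\quad \chi_i^2=|\xi_{i+1}|^2-g_i^2 .
\]
Then $g_i\sim N(0,1)$ and $\chi_i^2\sim\chi^2_{n-1}$ are independent of each other and of $X_1,\dots,X_i$. Since $\sinh Z_{ij}$ is the cotangent of the angle between $X_i$ and $X_j$,
\begin{equation}\label{rep}
\sinh Z_{i,i+1}=\frac{R_i\sinh\zeta+g_i}{\chi_i},\qquad
Y_{i+1}=r^2Y_i+2rs\sqrt{Y_i}\,g_i+s^2(g_i^2+\chi_i^2).
\end{equation}
Let $\cZ^{(1)}=\max_{i<p}Z_{i,i+1}$, $\zeta_k=\artanh r^k$ and $S_k=1+r+\dots+r^{k-1}$. We use the elementary inequalities
\begin{gather}
e^{2(\zeta_j-\zeta_k)}\ge S_k/S_j\quad(j\le k),\qquad S_k\ge k/(1+k\delta),\label{Sk}\\
0\le\log\cosh(w+v)-\log\cosh w-v\tanh w\le v^2/2.\label{lc}
\end{gather}
The variable $\log(\chi^2_m/m)$ has density $c_me^{-m\ell(e^v)}$ with $c_m\sim\sqrt{m/(4\pi)}$, and
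\begin{equation}\label{ell}
\ell(te^v)=\ell(t)+\tfrac12(t-1)v+\tfrac12t\,(e^v-1-v).
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

We start with three lemmas.

\begin{lemma}\label{tail}
The probability $\pi_\rho(z)$ is nondecreasing in $\rho$. Uniformly in $\rho\in[0,1)$:

(a) $\pi_\rho(\artanh\rho+w)\le C\cosh^{-(n-1)}w$ for $w\ge0$;

(b) if $\sqrt n\tanh w\to\infty$, then $\pi_\rho(\artanh\rho+w)\sim h_\rho(w)$, and $h_\rho(w+u/(n\tanh w))\sim e^{-u}h_\rho(w)$ for bounded $u$.
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{rep}. By Hotelling \cite{H53}, the sample correlation has density
\[
\frac{(n-1)\Gamma(n)}{\sqrt{2\pi}\,\Gamma(n+\frac12)}\,
\frac{(1-\rho^2)^{n/2}(1-t^2)^{(n-3)/2}}{(1-\rho t)^{n-1/2}}\;
{}_2F_1\Big(\frac12,\frac12;n+\frac12;\frac{1+\rho t}2\Big).
\]
The last factor lies between $1$ and $\Gamma(n+\frac12)\Gamma(n-\frac12)/\Gamma(n)^2=1+O(1/n)$. Substituting $t=\tanh(\artanh\rho+w)$, the density of $w$ is, uniformly,
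\[
(1+O(1/n))\sqrt{n/(2\pi)}\,\sqrt{1+\rho\tanh w}\;\cosh^{-(n-1)}w .
\]
For (a), integrate using $\cosh(w+v)\ge\cosh w\cosh v$ for $w,v\ge0$. For (b), use \eqref{lc}.
\end{proof}

Definition \eqref{ab} forces $\sqrt n\tau_a\to\infty$ and $\sqrt n\tau_b\to\infty$. As $\tanh^2w\le2\log\cosh w$, both quantities are $O(\sqrt{\log p})$. Hence $n\log\cosh a\sim2\log p$ and $n\log\cosh b\sim\log p$, that is,
\begin{equation}\label{taus}
\tau_a^2\sim1-p^{-4/n},\qquad\tau_b^2\sim1-p^{-2/n}.
\end{equation}

\begin{lemma}\label{room}
If $\Delta_n\to\infty$, then $\sqrt n(x-1-\tau_b)\to\infty$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_b$, and suppose that $x\le1+\tau+K/\sqrt n$ along a subsequence, with $K>0$ fixed. Then eventually $1\ge y\ge1-\tau+\Delta_n/\sqrt n$. Since $\ell'(t)=(t-1)/(2t)$,
\[
\ell(x)\le\ell(1+\tau)+\frac{K\tau}{\sqrt n},\qquad \ell(y)\le\ell(1-\tau)-\frac{\Delta_n\tau}{4\sqrt n}.
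\]
Now $\ell(1+\tau)+\ell(1-\tau)=\log\cosh b$. So \eqref{xy} gives
\[
\log p\le(n-1)\log\cosh b+\ell(2)-(\Delta_n/5-K)\sqrt n\,\tau .
\]
But \eqref{ab} gives $\log p>(n-1)\log\cosh b$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lags}
If $z=z_n$ satisfies $p^2\pi_0(z)+p\pi_r(z)=O(1)$, then $p\sum_{k=2}^p\{\pi_{r^k}(z)-\pi_0(z)\}\to0$.
\end{lemma}

\begin{proof}
Drop the argument $z$. Put $\tau=\tanh(z-\zeta)$, $N=(n-1)\tau$ and $\omega=Nr$. Since $p\pi_r=O(1)$, we have $\sqrt n\tau\to\infty$. Lemma \ref{tail}(b), \eqref{Sk} and \eqref{lc} give two facts. First,
\[
\pi_{r^k}\le C\pi_re^{-N(\zeta-\zeta_k)}\le C\pi_rS_k^{-N/2}.
\]
Second, $\pi_\rho\sim\pi_0$ if $\rho\le r$ and $n\rho\tanh z\to0$. Also, $\tanh z\le\tau+r$ implies $nr\tanh z\le C(\omega+\omega^2)$.

If $\omega$ is bounded, then $r\to0$ and $nr^2\tanh z\to0$. So $\pi_{r^k}\sim\pi_0$ uniformly in $k\ge2$, and the sum in the lemma is $o(p^2\pi_0)$.

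If $\omega\to\infty$, let $k_0=1+\lceil3\delta^{-1}\log\omega\rceil$. For $k>k_0$ we have $nr^k\tanh z\le C/\omega$, so these terms again contribute $o(1)$. For $2\le k\le k_0$ we have $S_k\ge1+r$ and $S_k\ge k/(3+3\log\omega)$. Therefore
\[
p\sum_{k=2}^{k_0}\pi_{r^k}\le C(1+r)^{2-N/2}\sum_{k=2}^{k_0}S_k^{-2}\le Ce^{-\omega/4}(\log\omega)^2\to0.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}
By monotonicity in $z$, \eqref{unif} follows if we show that $\PP(\cZ\le z)\to e^{-\mu_0-\mu_1}$ whenever $z=z_n$ satisfies
\[
\tfrac12p^2\pi_0(z)\to\mu_0<\infty,\qquad p\pi_r(z)\to\mu_1<\infty .
\]
Call $(i,j)$ an exceedance if $Z_{ij}>z$.

\medskip
\emph{Step 1: $\PP(\cZ^{(1)}\le z)\to e^{-\mu_1}$.}
If $\mu_1=0$, use the union bound. Otherwise $z-\zeta=b+o(n^{-1/2})$. Given $\hat\rho_{12}=t$, the pair $R=(R_1,R_2)$ has density proportional to
\[
e^{-\Psi(R)}=(R_1R_2)^{n-1}\exp\Big\{-\frac{R_1^2+R_2^2-2rtR_1R_2}{2(1-r^2)}\Big\}.
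\]
The Hessian of $\Psi$ is at least $(1-r)/(1-r^2)\ge1/2$. Its minimizer $R^*$ has equal coordinates, whose square is
\[
\frac{(n-1)(1-r^2)}{1-rt}=(n-1)\{1+r\tanh(Z_{12}-\zeta)\}.
\]
Integration by parts, under the conditional law, gives $\frac12\EE|R-R^*|^2\le\EE\langle\nabla\Psi(R),R-R^*\rangle=2$. Given $Z_{12}>z$, Lemma \ref{tail} gives $Z_{12}-z=o_\PP(n^{-1/2})$. Consequently, given $Z_{12}>z$,
\begin{equation}\label{tilt}
Y_1\le n(1+\tau_b)+O_\PP(\sqrt n).
\end{equation}

Let $D_n=\min\{\sqrt n(x-1-\tau_b)/2,\sqrt n\}$, which diverges by Lemma \ref{room}. Put $x_1=1+\tau_b+D_n/\sqrt n\le3$ and $A_1=\sqrt n(x_1-1)/2$. By convexity of $\ell$, $n\ell(x)-n\ell(x_1)\ge A_1D_n/3$. By \eqref{ell}, $\PP(Y_1>nx_1)\ge ce^{-n\ell(x_1)}/A_1$.

The function $q(Y_1)=\PP(Z_{12}>z\mid X_1)$ is nondecreasing in $Y_1$, by \eqref{rep}. Hence
\[
q(nx_1)\le\frac{\pi_r(z)}{\PP(Y_1>nx_1)}\le CA_1e^{-A_1D_n/3}\,\frac Tp=o(\delta).
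\]
Define
\[
J_i=\mathbf 1\{Z_{i,i+1}>z,\ Y_i\le nx_1\},\qquad q_i=\EE(J_i\mid X_1,\dots,X_i)=q(Y_i)\mathbf 1\{Y_i\le nx_1\}.
\]
By \eqref{tilt}, the expected number of adjacent exceedances missed by the $J_i$ tends to zero. In particular $\EE\sum q_i\to\mu_1$. The Hermite expansion shows that a function of $X_i$ and a function of $X_j$ have correlation at most $r^{|i-j|}$. So
\[
\operatorname{Var}\sum_i q_i\le\frac{2p}\delta\,\EE q_1^2\le\frac{2q(nx_1)}{\delta}\,p\pi_r(z)\to0 .
\]

We finish with a compensator argument, as in \cite{F74}. Let $k^*$ be the largest $k<p$ with $q_1+\dots+q_k\le\mu_1+1$. The product $\prod_{i\le k^*}(1-J_i)/(1-q_i)$ is the final value of a bounded martingale with mean one. Also $\PP(k^*=p-1)\to1$ and $\prod_{i<p}(1-q_i)\to e^{-\mu_1}$ in probability. Therefore $\PP(\sum J_i=0)\to e^{-\mu_1}$.

If $\mu_0=0$, Step 1 and Lemma \ref{lags} give the required limit. Assume from now on that $\mu_0>0$.

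\medskip
\emph{Step 2: Independent blocks.}
We have $\pi_r/\pi_0\le Cp$, while Lemma \ref{tail}(b) gives $\pi_r/\pi_0\ge c\cosh^{n-1}\zeta=c(1-r^2)^{-(n-1)/2}$. Thus $nr^2\le C\log p$ and, eventually, $1-r^2\ge p^{-1/12}$.

Take $k=\lfloor p/(l+m)\rfloor$ blocks of $l=\lfloor p^{1/3}\rfloor$ consecutive indices, separated by gaps of length $m=\lfloor p^{1/6}\rfloor$. By the Markov property, the relative entropy of their joint law with respect to the product of their marginals is
\[
-\tfrac12(k-1)n\log(1-r^{2m+2})\le Cp(\log p)\exp(-mp^{-1/12})\to0 .
\]
By Pinsker's inequality, the two laws are at total variation distance $o(1)$.

Only $o(p)$ indices lie outside the blocks. By Lemma \ref{lags}, the expected number of exceedances involving such an index is $o(1)$. The same is true of exceedances within a block at lag at least two, since $pl\pi_0\to0$. We may therefore discard both kinds and treat the blocks as independent.

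\medskip
\emph{Step 3: Poisson approximation.}
Let $I_e$ indicate an adjacent exceedance within block $e$. Let $I_{ef}$, $e<f$, indicate an exceedance between blocks $e$ and $f$. Then $\EE I_e\le l\pi_r=O(1/k)$. Each $U_j$ is uniform on the sphere, so the conditional mean of $I_{ef}$ given either block is at most $l^2\pi_0=O(k^{-2})$.

We claim that $\EE I_{ef}\sim l^2\pi_0$. Take distinct pairs $(i,j)$ and $(i',j')$, with $i,i'$ in block $e$ and $j,j'$ in block $f$. By symmetry of the two blocks we may assume $j<j'$. Given $X_j$ and block $e$, the density of $U_{j'}$ is a nondecreasing function of $\langle U_{j'},U_j\rangle$. Among spherical caps of a given radius, the one centered at $U_j$ therefore has the largest probability. So the conditional probability of $\{Z_{i'j'}>z\}$ is at most $\PP(Z_{jj'}>z\mid X_j)$, which is a function of $R_j$ alone. The event $\{Z_{ij}>z\}$ is independent of $R_j$. Hence
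\[
\PP(Z_{ij}>z,\ Z_{i'j'}>z)\le\pi_0\,\pi_{r^{j'-j}}\le\pi_0\pi_r .
\]
Bonferroni's inequality gives $\EE I_{ef}\ge l^2\pi_0(1-l^2\pi_r)$, and $l^2\pi_r\to0$. This proves the claim.

We use the following form of \cite[Theorem 1]{AGG}. Suppose each indicator in a finite family is independent of those outside its neighborhood. Then the probability that all vanish differs from $\exp(-\sum\EE I)$ by at most $b_1+b_2$. Here $b_1$ sums $\EE I\,\EE I'$ over ordered neighboring pairs, including $I=I'$, and $b_2$ sums $\EE II'$ over distinct ones.

Call two indicators neighbors if they share a block. Conditioning on that block gives $b_1+b_2=O(1/k)$. Moreover $\binom k2l^2\pi_0\to\mu_0$. By Steps 1 and 2, $(1-\EE I_1)^k\to e^{-\mu_1}$, so $k\EE I_1\to\mu_1$. This proves \eqref{unif}.

\medskip
\emph{Step 4: The three limits.}
Put $\vartheta_n=\tau_b/\tau_a$. By \eqref{taus}, $\vartheta_n\sim(1+p^{-2/n})^{-1/2}$. At $z=a+u/(n\tau_a)$ we have
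\[
z-\zeta=b+\frac{\vartheta_n(u-\lambda_n)}{n\tau_b}.
\]
Lemma \ref{tail}(b) and \eqref{unif} give (i) and (ii). Taking $z=\zeta+b+u/(n\tau_b)$ gives (iii). \hfill$\square$

\subsection{Proofs of Theorems \ref{t2} and \ref{t3}}

In both theorems $\Delta_n\le C$. From \eqref{xy} and \eqref{AB}, for large $n$,
\begin{equation}\label{basic}
\delta\le p^{-1/3},\qquad x+y\le2+o(1),\qquad T\le e^{n/2},\qquad B\to\infty,\qquad A+B\le C\sqrt{\log p}.
\end{equation}
Let $\bar w=\frac12\log(x/y)$. Since $\frac12\log(1/y)=\ell(y)+B/\sqrt n$,
\begin{equation}\label{wbar}
B/\sqrt n\le\bar w\le Cn^{-1/2}\log p .
\end{equation}
Direct calculation gives
\begin{equation}\label{ident}
\ell(x)+\ell(y)-\log\cosh\bar w=2\ell(1+\Delta_n/\sqrt n).
\end{equation}
Integrating the density of $\log\chi^2_{n-1}$ with the help of \eqref{ell} gives, uniformly for bounded $t$,
\begin{equation}\label{chi}
\PP\big(\chi^2_{n-1}\le(n-1)ye^{t/\sqrt n}\big)\sim\frac{e^{-(n-1)\ell(y)}}{2\sqrt\pi B}\,e^{Bt-yt^2/4}.
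\end{equation}
For all $t\le1$, the same probability is at most $CB^{-1}e^{-(n-1)\ell(y)+B't}$, where $B'=(1-1/n)B$.

Let $\eta=-\log r\sim\delta$. Let $X(t)$ be the stationary solution of $dX=-X\,dt+\sqrt2\,d\mathbf B$ in $\mathbb R^n$, and put $Y(t)=|X(t)|^2$. Then $(Y((i-1)\eta))_i$ has the law of $(Y_i)_i$, and
\begin{equation}\label{sde}
dY=2(n-Y)\,dt+\sqrt{8Y}\,d\mathbf b,
\end{equation}
where $\mathbf b$ is a scalar Brownian motion.

\begin{lemma}\label{low}
There is $\ve_0>0$ such that $\PP(\min_{0\le t\le p\eta}Y(t)\ge\ve_0n)\to1$. Moreover,
\[
\max_{0\le i<p}\ \sup_{0\le t\le\eta}\big|\log Y(i\eta+t)-\log Y(i\eta)\big|=O_\PP(n^{-1/2}p^{-1/12}).
\]
\end{lemma}

\begin{proof}
The process $e^tX(t)$ is a time-changed Brownian motion. The formula for the probability of hitting a ball gives
\[
\PP\Big(\min_{0\le t\le1}Y(t)<\ve_0n\Big)\le(e\sqrt{\ve_0n})^{n-2}\,\EE|X(0)|^{2-n}\le(C\sqrt{\ve_0})^{n-2}.
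\]
Sum over at most $2e^{n/2}+1$ unit intervals and take $\ve_0$ small.

By \eqref{sde} and the Burkholder--Davis--Gundy inequality, the oscillation of $Y$ on an interval of length $\eta$ has $L^{12}$ norm at most $C\sqrt{\eta n}$. The largest of $p$ such oscillations is $O_\PP(p^{1/12}\sqrt{\eta n})=O_\PP(p^{-1/12}\sqrt n)$. Divide by $\ve_0n$.
\end{proof}

\begin{lemma}\label{decouple}
Let the $\chi_i^2$ be i.i.d.\ $\chi^2_{n-1}$ variables independent of $Y(\cdot)$, and put
\[
W_n=\max_{1\le i<p}\frac12\log\frac{Y((i-1)\eta)}{\chi_i^2}.
\]
If $W_n=\bar w+O_\PP(n^{-1/2})$, there is a coupling with $\cZ-\zeta=W_n+O_\PP(n^{-1/2}p^{-1/12})$.
\end{lemma}

\begin{proof}
\emph{Step 1: Decoupling.}
Define $Y_i'$ by the recursion \eqref{rep}, with $Y_1'=Y_1$, the same $g_i$, and independent copies $\chi_i'^2$ in place of $\chi_i^2$. Then $(Y_i')$ has the law of $(Y_i)$ and is independent of $(\chi_i^2)$. We may take $Y_i'=Y((i-1)\eta)$.

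In both recursions replace $\sqrt{\,\cdot\,}$ by $\psi(\cdot)=\sqrt{\max(\cdot,\ve_0n)}$, whose Lipschitz constant is at most $C/\sqrt n$. By Lemma \ref{low}, this changes neither sequence, with probability tending to one. The modified sequences satisfy
\[
Y_{i+1}-Y'_{i+1}=\sum_{j\le i}r^{2(i-j)}\big[2rs\{\psi(Y_j)-\psi(Y_j')\}g_j+s^2(\chi_j^2-\chi_j'^2)\big],
\]
which is a sum of martingale differences. Let $m_*=\max_{i\le p}\|Y_i-Y_i'\|_{12}<\infty$. The Burkholder and Minkowski inequalities, with $\sum_{j\ge0}r^{4j}\le s^{-2}$, give
\[
m_*^2\le C(m_*^2/n+s^2n).
\]
Thus $m_*\le C\sqrt{\delta n}$ for large $n$, and $\max_i|\log Y_i-\log Y_i'|=O_\PP(n^{-1/2}p^{-1/12})$.

Also $\max_i|g_i|/(R_i\sinh\zeta)=O_\PP(\sqrt{\delta\log p/n})$. So \eqref{rep} yields
\[
W^*:=\log\frac{\sinh\cZ^{(1)}}{\sinh\zeta}=W_n+O_\PP(n^{-1/2}p^{-1/12}).
\]
By \eqref{wbar}, $\PP(W^*>0)\to1$. Since $1\le\coth z\le1/r$ for $z\ge\zeta$, on this event $rW^*\le\cZ^{(1)}-\zeta\le W^*$. Finally, $\delta W^*=O_\PP(n^{-1/2}p^{-1/3}\log p)$. This proves the assertion with $\cZ^{(1)}$ in place of $\cZ$.

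\emph{Step 2: The other lags.}
Put $z=\zeta+\bar w-n^{-1/4}$. By Step 1, $\PP(\cZ^{(1)}>z)\to1$. We have $z-\zeta_2=\frac12\log(2x/y)+o(1)\ge0.3$. By Lemma \ref{tail}(a), \eqref{Sk} and \eqref{lc},
\[
\sum_{k=2}^p\pi_{r^k}(z)\le\frac{C}{\cosh^{n-1}(z-\zeta_2)}\sum_{k=2}^p\min\{1,(2/S_k)^{n/8}\}.
\]
The last sum is bounded, because $S_k\ge\frac12\min(k,1/\delta)$ and $p(4\delta)^{n/8}\to0$. Since $\log p=(n-1)\{\ell(x)+\ell(y)\}+O(1)$,
\[
p\sum_{k=2}^p\pi_{r^k}(z)\le Ce^{(n-1)(\Upsilon(x,y)+o(1))},
\]
where
\[
\Upsilon(x,y)=\ell(x)+\ell(y)-\log\cosh\Big(\frac12\log\frac{2x}y\Big)=\frac{x+y}2-1-\log\frac{2x+y}{2\sqrt2}.
\]
By \eqref{basic}, $(x,y)$ is within $o(1)$ of the triangle with vertices $(1,0)$, $(2,0)$ and $(1,1)$. The function $\Upsilon$ is convex, and its largest value at these vertices is $\log(2\sqrt2/3)<0$. Hence $\PP(\cZ=\cZ^{(1)})\to1$.
\end{proof}

The next bound is of the type obtained by Aldous and Brown \cite{AB} for hitting times. Below, $Y$ without an argument has the $\chi^2_n$ law.

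\begin{lemma}\label{spec}
Let $V\ge0$ be continuous, and put
\[
\Lambda=\inf\big\{\EE[4Yf'(Y)^2+V(Y)f(Y)^2]:\ \EE f(Y)^2=1\big\}.
\]
The infimum is attained at some $f_*\ge0$, and $\EE(f_*(Y)-1)^2\le2\Lambda$. For $t\ge0$,
\[
(1-\Lambda)e^{-t\Lambda}\le\EE\exp\Big\{-\int_0^tV(Y(v))\,dv\Big\}\le e^{-t\Lambda}.
\]
\end{lemma}

\begin{proof}
The negative generator of \eqref{sde} is the Laguerre operator. It has Dirichlet form $\EE[4Yf'(Y)^2]$ and discrete spectrum $0,2,4,\dots$. So a nonnegative minimizer exists, and the spectral gap gives $1-(\EE f_*)^2\le\Lambda$. This implies the bound on $f_*-1$. By the Feynman--Kac formula and the spectral theorem, the expectation lies between $(\EE f_*)^2e^{-t\Lambda}$ and $e^{-t\Lambda}$.
\end{proof}

\begin{lemma}\label{bessel}
For locally absolutely continuous $f$ on $\mathbb R$ with $f(-\infty)=1$, and $0<\alpha<1$, put
\[
\mathcal J_\alpha(f)=\int_{\mathbb R}\big(f'^2+\alpha^{-2}e^{v/\alpha}f^2\big)e^{-v}\,dv .
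\]
Put $\mathcal J_0(f)=\int f'^2e^{-v}dv$ if $f$ vanishes on $[0,\infty)$, and $\mathcal J_0(f)=\infty$ otherwise. For $0\le\alpha<1$, the minimum of $\mathcal J_\alpha$ is $\Gamma(1-\alpha)/\Gamma(1+\alpha)$. It is attained at a function $f_\alpha$ with $f_\alpha'(v)=O(e^v)$ as $v\to-\infty$.
\end{lemma}

\begin{proof}
For $\alpha=0$, use the Cauchy--Schwarz inequality and $f_0=(1-e^v)^+$. For $\alpha>0$, let
\[
f_\alpha(v)=\frac2{\Gamma(\alpha)}\,e^{v/2}\,\mathsf K_\alpha\big(2e^{v/(2\alpha)}\big),
\]
where $\mathsf K_\alpha$ is the modified Bessel function of the second kind. This function solves $f''-f'=\alpha^{-2}e^{v/\alpha}f$ and decays doubly exponentially at $+\infty$. At $-\infty$ it has the differentiable expansion
\[
f_\alpha(v)=1-\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}e^v+O(e^{v/\alpha}).
\]
Integration by parts gives $\mathcal J_\alpha(f_\alpha)=-\lim_{v\to-\infty}e^{-v}f_\alpha'(v)$, which is the stated value. If $\mathcal J_\alpha(f)<\infty$, then $f-f_\alpha$ vanishes at $-\infty$ and is $O(e^{v/2})$ at $+\infty$. Another integration by parts shows that the cross term in $\mathcal J_\alpha(f_\alpha+(f-f_\alpha))$ is zero. So $f_\alpha$ is a minimizer.
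\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2}.}
Here $A\to\infty$, $\limsup\alpha\le1$ and $(n-1)\ell(y)=\log(1/\delta)$. Write $\Delta=\Delta_n$ and $M=\Phi(\Delta)/\phi(\Delta)$, so that $M\asymp1/(1+|\Delta|)$.

\medskip
\emph{Step 1: Reduction to an eigenvalue.}
Fix $u\in\mathbb R$. For an arbitrary null sequence $\ve_n$, put
\[
\sigma=\frac{\log K_n+u+\ve_n}A,\qquad w=w_n+\frac\sigma{2\sqrt n},\qquad V(Y)=\eta^{-1}H(Ye^{-2w}),
\]
where $H(v)=-\log\PP(\chi^2_{n-1}>v)$. Let $\Lambda$ be the corresponding eigenvalue in Lemma \ref{spec}. We shall show that
\begin{equation}\label{goal}
\sigma\to0\qquad\text{and}\qquad T\Lambda\to e^{-u}.
\end{equation}

To see that this suffices, note that
\[
\PP\big(W_n\le w\mid Y(\cdot)\big)=\exp\Big\{-\eta\sum_{i=1}^{p-1}V\big(Y((i-1)\eta)\big)\Big\}.
\]
Since $H$ is increasing, Lemma \ref{low} bounds the sum on both sides, with probability tending to one, by the integrals over $[0,(p-1)\eta]$ with $w$ replaced by $w\pm n^{-1/2}p^{-1/13}$. These changes are absorbed by $\ve_n$. As $(p-1)\eta\sim T\to\infty$, \eqref{goal} and Lemma \ref{spec} give
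\[
2\sqrt nA\,(W_n-w_n)-\log K_n\Rightarrow G\qquad\text{and}\qquad W_n=\bar w+o_\PP(n^{-1/2}).
\]
Lemma \ref{decouple} then proves the theorem, because $2\sqrt nA=n(x-1)$ and $Ap^{-1/12}\to0$.

\medskip
\emph{Step 2: Local coordinates.}
Let $\kappa=B^{-1}\log(8\sqrt\pi B^3/x)$, $\theta=\sigma+\kappa$ and $D_0=4/x$. By the definition of $K_n$,
\begin{equation}\label{theta}
e^{A\theta}\sim e^u\,\frac{\Gamma(2-\alpha)}{\Gamma(\alpha)}\,\frac{2B^2M}{\sqrt\pi\,x}\asymp ABM .
\end{equation}
If $\alpha\le1/2$, then $BM\asymp1$. Otherwise $c\le BM\le CA$. Hence $\theta=O(A^{-1}\log A)\to0$. Since $\kappa\to0$, also $\sigma\to0$.

Use the coordinate $t$ defined by $Y=nxe^{(\theta+t)/\sqrt n}$, and let $\nu(t)$ be its stationary density. Regard $V$ as a function of $t$. The quadratic form in Lemma \ref{spec} becomes
\[
\mathcal Q(f)=\int_{\mathbb R}(Df'^2+Vf^2)\,\nu\,dt,\qquad D(t)=D_0e^{-(\theta+t)/\sqrt n}.
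\]
The density $\nu$ is log-concave, and $\nu(0)\sim e^{-A\theta}/(2\sqrt\pi T)$ by \eqref{ell}. Also $Ye^{-2w}=(n-1)ye^{(\kappa+t)/\sqrt n}$. Thus \eqref{ell} and \eqref{chi} give, uniformly for bounded $t$,
\begin{equation}\label{loc}
\nu(t)\sim\nu(0)e^{-At-xt^2/4},\qquad V(t)\sim D_0B^2e^{Bt-yt^2/4},\qquad D(t)\sim D_0 .
\end{equation}
For all $t\le0$ they give, with $A'=A+o(1)$ and $B'=B+o(1)$,
\begin{equation}\label{dom}
\nu(t)\le\nu(0)e^{-A't-c\min(t^2,\sqrt n|t|)},\qquad V(t)\le CB^2e^{B't}.
\end{equation}
Define
\[
\Lambda^*=\frac{\Gamma(2-\alpha)}{\Gamma(\alpha)}\,D_0B^2M\,\nu(0)\asymp ABM\,\nu(0).
\]
By \eqref{theta}, $T\Lambda^*\to e^{-u}$. It remains to prove $\Lambda\sim\Lambda^*$, and we may assume that $\alpha\to\alpha_0\in[0,1]$.

\medskip
\emph{Step 3: An estimate for the minimizer.}
Suppose $\Lambda\le C\Lambda^*$; this is verified in Step 4 by test functions. Then $\Lambda\to0$. By Lemma \ref{spec}, there is a point $t'$, corresponding to some $Y\in[n-\sqrt n,n+\sqrt n]$, at which $f_*(t')\to1$. We have $t'\to-\infty$, $|t'|\le CA$ and $\nu(t')\ge c$.

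Let $|t_1|\le1$. Since $\log T\ge A^2/3$, we have $\log\nu(t')-\log\nu(t_1)\ge cA^2$. The convex function $-\log\nu$ lies below its chord on $[t',t_1]$, and $D\ge c$ there. So
\[
\int_{t'}^{t_1}\frac{dt}{D\nu}\le\frac{C(t_1-t')}{\nu(t_1)\{\log\nu(t')-\log\nu(t_1)\}}\le\frac{C}{A\nu(t_1)} .
\]
The Cauchy--Schwarz inequality and \eqref{loc} now give
\begin{equation}\label{hardy}
\sup_{t'\le t\le t_1}|f_*(t)-1|\le C\big(BMe^{At_1}\big)^{1/2}+o(1).
\end{equation}

\medskip
\emph{Step 4: Evaluation of $\Lambda$.}
The law $\nu$ escapes to $-\infty$, so all the test functions below have $L^2(\nu)$ norm $1+o(1)$.

\emph{Case 1: $\alpha_0=1$.}
Here $\Delta=o(B)$, so $BM\to\infty$ and $x+y\to2$. By \eqref{loc} and \eqref{dom},
\begin{equation}\label{trunc}
\int_{-\infty}^0V\nu\,dt\sim D_0B^2\nu(0)\int_{-\infty}^0e^{-\Delta t-t^2/2}\,dt=D_0B^2M\nu(0)\sim\Lambda^* .
\end{equation}
The same holds with lower limit $t'$.

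Take $f=1$ for $t\le0$ and $f=(1-Bt)^+$ for $t>0$. The half-line $t>0$ contributes $O(B\nu(0))=o(\Lambda^*)$ to $\mathcal Q(f)$. Hence $\Lambda\le(1+o(1))\Lambda^*$.

For the lower bound take $t_1=-2A^{-1}\log(BM)$, which tends to zero. By \eqref{hardy}, $f_*\to1$ uniformly on $[t',t_1]$. Moreover,
\[
\int_{t_1}^0V\nu\,dt\le CB^2\nu(0)|t_1|\le C\Lambda^*\,\frac{\log(BM)}{BM}=o(\Lambda^*).
\]
So \eqref{trunc} gives $\Lambda\ge\int_{t'}^{t_1}Vf_*^2\nu\,dt\ge(1-o(1))\Lambda^*$.

\emph{Case 2: $\alpha_0<1$.}
Now $\Delta\to-\infty$ and $BM\to1/(1-\alpha_0)$. Therefore
\[
\Lambda^*\sim D_0A\nu(0)\,\frac{\Gamma(1-\alpha_0)}{\Gamma(1+\alpha_0)}.
\]
In the variable $v=At$,
\[
\frac{\mathcal Q(f)}{D_0A\nu(0)}=\int_{\mathbb R}(d_nf'^2+k_nf^2)\,dv ,
\]
where, by \eqref{loc}, $d_n\sim e^{-v}$ and $k_n\sim\alpha^{-2}e^{v/\alpha-v}$ uniformly on compact sets. By \eqref{dom}, for $v\le0$,
\[
d_n\le Ce^{-(1+o(1))v},\qquad k_n\le C\alpha^{-2}e^{(1+o(1))(1/\alpha-1)v}.
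\]

If $\alpha_0>0$, test with $f_{\alpha_0}$ multiplied by a smooth cutoff at $v=L$. Use dominated convergence, and then let $L\to\infty$. If $\alpha_0=0$, test with $(1-e^{v+\ve})^+$. Its potential term tends to zero and its derivative term tends to $e^\ve$; then let $\ve\to0$. In both cases Lemma \ref{bessel} gives $\limsup\Lambda/\Lambda^*\le1$.

For the lower bound, the functions $v\mapsto f_*(v/A)$ are bounded in $H^1$ on compact intervals, by the upper bound and \eqref{hardy}. A subsequence converges to some $f$, locally uniformly and weakly in $H^1_{\rm loc}$. By \eqref{hardy}, $|f(v)-1|\le Ce^{v/2}$, so $f(-\infty)=1$. If $\alpha_0=0$, then $k_n\to\infty$ on compact subsets of $[0,\infty)$, so $f$ vanishes there. Lower semicontinuity gives
\[
\liminf\frac{\Lambda}{D_0A\nu(0)}\ge\mathcal J_{\alpha_0}(f)\ge\frac{\Gamma(1-\alpha_0)}{\Gamma(1+\alpha_0)} .
\]
This proves \eqref{goal} and the theorem. \hfill$\square$

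\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.}
Here $(p-1)\eta\to\gamma$, $x=1+O(n^{-1/2})$ and $(n-1)\ell(y)=\log p+O(1)$.

The process $(Y(t)-n)/\sqrt{2n}$ is a normalized sum of $n$ i.i.d.\ centered processes with covariance $e^{-2|t|}$. Its increments over intervals of length $v$ have fourth moment at most $Cv^2$. So it converges weakly to $\Xi$ in $C[0,\gamma+1]$, and so does $\Xi_n(t)=\sqrt{n/2}\,\log(Y(t)/n)$.

Put $E_i=-\sqrt{n/2}\,\log\{\chi_i^2/((n-1)y)\}$. Then
\[
\sqrt{2n}\,\big(W_n+\tfrac12\log y\big)=\max_{i<p}\{\Xi_n((i-1)\eta)+E_i\}+o(1).
\]
Fix $k$, and divide the indices into $k$ consecutive groups of nearly equal size. By \eqref{chi} and $B\to\infty$, the maximum of the $E_i$ in each group tends to zero in probability. Thus the displayed maximum differs from $\max_{0\le t\le(p-1)\eta}\Xi_n(t)$ by at most $o_\PP(1)$ plus the modulus of continuity of $\Xi_n$ at scale $2(\gamma+1)/k$. Let $n\to\infty$ and then $k\to\infty$, and apply Lemma \ref{decouple}. \hfill$\square$

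\subsection{Proofs of Theorem \ref{t4} and Corollary \ref{c1}}

\noindent\textbf{Proof of Theorem \ref{t4}.}
By Lemma \ref{tail}(b) and the monotonicity of $h_r$, it suffices to find the limit of $P_n=p\,h_r(\cZ-\zeta)$. By Theorems \ref{t2} and \ref{t3}, we may write $\cZ-\zeta=\bar w+\sigma_n/(2\sqrt n)$ with $\sigma_n=O_\PP(1)$. If $T\to\infty$, then $\sigma_n=o_\PP(1)$ and
\begin{equation}\label{As}
A\sigma_n=\log K_n+G_n+\tfrac12(x-1)+o(1),\qquad G_n\Rightarrow G .
\end{equation}
Put $\bar\tau=\tanh\bar w$. Then
\[
\frac{\sqrt n\,\bar\tau}2=\frac{A+B}{x+y}=A+O(|\Delta_n|),
\]
and this quantity is of order $B$. By \eqref{ident} and \eqref{lc},
\[
P_n=\frac{\sqrt{1+r\bar\tau}}{\sqrt{2\pi n}\,\bar\tau}\exp\Big\{\ell(x)+2(n-1)\ell\Big(1+\frac{\Delta_n}{\sqrt n}\Big)-\frac{\sqrt n\,\bar\tau}2\sigma_n+O(\sigma_n^2)+o_\PP(1)\Big\}.
\]

Suppose $\Delta_n\to\Delta\in\mathbb R$. Then $T\to\infty$, $1+r\bar\tau\sim x$ and $\sqrt n\bar\tau\sim2B$. Moreover,
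\[
K_n\sim\frac{\Phi(\Delta)e^{\Delta^2/2}}{2\sqrt{2\pi}\,B},\qquad \sqrt x\,e^{\ell(x)}=e^{(x-1)/2}.
\]
With \eqref{As}, this gives $P_n\Rightarrow e^{-G}/\Phi(\Delta)$, which is the first assertion.

Suppose $\Delta_n\to-\infty$. Then
\[
\log P_n\ge\Delta_n^2/3-\log B-\{A+O(|\Delta_n|)\}\sigma_n-O_\PP(1).
\]
If $A\le B/2$, the first term is at least $B^2/12$ and the others are $O_\PP(B)$. If $A>B/2$, then $T\to\infty$ and
\[
\log K_n\le(2-3\alpha)\log B+O(1)=-\log B+o(|\Delta_n|).
\]
So \eqref{As} gives $\log P_n\ge\Delta_n^2/3-o_\PP(|\Delta_n|)$. In both cases $P_n\to\infty$ in probability. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{c1}.}
If $w=O(\sqrt{\log p/n})$ and $\sqrt nw\to\infty$, then $nw^4\to0$, and so $h_\rho(w)\sim1-\Phi(\sqrt nw)$. Hence
\[
\sqrt na=u_{p^2/2}+o(1/\sqrt{\log p}),\qquad\sqrt nb=u_p+o(1/\sqrt{\log p}).
\]
For such $w$ we also have $\sqrt{n\log p}\,(w-\tanh w)\to0$. It follows that $\lambda_n$ and $\tilde\lambda_n$ have the same limit. Expanding $\ell$ at $1$ gives
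\[
\Delta_n=\sqrt{\log^+T}-\sqrt{\log p-\log^+T}+o(1).
\]
So $\Delta_n\to\infty$ if and only if $\log(p\delta^2)/\sqrt{\log p}\to\infty$.

In (i) we have $r\to0$, and the claim follows from Theorem \ref{t1}.

For (ii), let $w=\cZ-\zeta$ and note that
\[
\frac{\cL-r}{1-r^2}=\frac{\tanh w}{1+r\tanh w}.
\]
If $\Delta_n\to\infty$, Theorem \ref{t1}(iii) shows that the left side of \eqref{old} equals
\[
n\tau_b(w-b)-(1+o_\PP(1))\,\frac{r(2\log p)^{3/2}}{\sqrt n}+o_\PP(1).
\]
This converges to $G$ exactly when $r^2(\log p)^3/n\to0$.

If instead $\Delta_n$ is bounded above along a subsequence, then $w>0$ with probability tending to one. The left side of \eqref{old} is then at most $(1+o(1))n\tau_b(w-b)+o(1)$. By Theorem \ref{t4}, it cannot converge to $G$. \hfill$\square$

\subsection{Proof of Theorem \ref{t5}}

We combine the smooth maximum of \cite{CCK} with a Stein kernel, as in \cite{K21}. The usual smoothing parameter is larger than $(\log p)^{3/2}$. Step 3 shows that one of order $\sqrt{\log p}$ suffices here.

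\medskip
\emph{Step 1: Linearization.}
By Bernstein's inequality, all entries of the sample covariance matrix are within $O_\PP(\sqrt{\log p/n})$ of their means. Since $r_d>r_{d+1}$, the maximum is attained in $I$ with probability tending to one. Put $W_e=n^{-1/2}\sum_{k}Q_e(\mathbf x_k)$ for $e\in I$. Taylor's formula gives
\[
\mathcal S_n=\max_eW_e+O_\PP(n^{-1/2}\log p),
\]
and the error is $o_\PP(1/\sqrt{\log p})$.

Let $(C_{ef})$ be the covariance matrix of $W$; its diagonal entries are $1$. Distinct $Q_e$ are distinct quadratic forms in a nondegenerate Gaussian vector, so $C_{ef}<1$ for $e\ne f$. As the two pairs move apart, $C_{ef}$ tends to $2r_\infty^2/(1+r_1)^2\le1/2$, where $r_\infty=\lim r_k$. By stationarity, there is $\rho_*\in(0,1)$, free of $p$, with $C_{ef}\le\rho_*$ for all $e\ne f$.

\medskip
\emph{Step 2: Comparison of smooth maxima.}
Each $Q_e$ is a centered homogeneous quadratic form. Gaussian integration by parts therefore gives
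\begin{equation}\label{stein}
\EE[W_eF(W)]=\sum_f\EE[\mathsf T_{ef}\,\partial_fF(W)],\qquad
\mathsf T_{ef}=\frac1{2n}\sum_{k=1}^n\nabla Q_e(\mathbf x_k)^T\Sigma\,\nabla Q_f(\mathbf x_k).
\end{equation}
The summands are i.i.d.\ and uniformly subexponential, and $\EE\mathsf T_{ef}=C_{ef}$. Hence
\[
\epsilon_n:=\EE\max_{e,f}|\mathsf T_{ef}-C_{ef}|\le C\sqrt{\log p/n}.
\]

Fix $K\ge1$. Put $\varkappa=K\sqrt{\log p}$ and $F_\varkappa(v)=\varkappa^{-1}\log\sum_ee^{\varkappa v_e}$. Let $g$ be bounded with two bounded continuous derivatives, and let $\varphi=g(\alpha_pF_\varkappa-\beta_p)$. Then $\sum_{e,f}|\partial_{ef}\varphi|\le CK\log p$. Take $\mathcal G$ independent of $W$. Differentiating $\EE\varphi(\sqrt tW+\sqrt{1-t}\,\mathcal G)$ in $t$ and using \eqref{stein}, we obtain
\begin{equation}\label{cmp}
|\EE\varphi(W)-\EE\varphi(\mathcal G)|\le CK\epsilon_n\log p\le CK(\log p)^{3/2}n^{-1/2}\to0 .
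\end{equation}

\medskip
\emph{Step 3: Removing the smoothing.}
Let $\omega_e=\partial_eF_\varkappa(W)$. These weights are positive and sum to one. By \eqref{stein},
\[
\EE\sum_eW_e\omega_e=\varkappa\,\EE\Big[\sum_e\mathsf T_{ee}\omega_e-\sum_{e,f}\mathsf T_{ef}\omega_e\omega_f\Big]
\ge\varkappa\Big[(1-\rho_*)\,\EE\Big(1-\sum_e\omega_e^2\Big)-2\epsilon_n\Big].
\]
The left side is at most $\EE\max_eW_e\le C\sqrt{\log p}$. So $\EE(1-\sum_e\omega_e^2)\le C/K+o(1)$.

Now $\max_e\omega_e\ge\sum_e\omega_e^2$, and $F_\varkappa(W)-\max_eW_e=-\varkappa^{-1}\log\max_e\omega_e$. By Markov's inequality, with probability at least $1-C/K-o(1)$,
\[
0\le\alpha_p\big\{F_\varkappa(W)-\max_eW_e\big\}\le C/K .
\]
The same argument applies to $\mathcal G$, with $\mathsf T_{ef}=C_{ef}$. Together with Step 1 and \eqref{cmp}, this gives
\[
\limsup_{n\to\infty}\big|\EE g(\alpha_p\mathcal S_n-\beta_p)-\EE g(\alpha_p\mathcal M_p-\beta_p)\big|\le C/K .
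\]
Letting $K\to\infty$ completes the proof. \hfill$\square$

\end{document}
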